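\documentclass[aps,prl,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\half}{\tfrac12}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{A two-loop pole at zero graviton mass with a negative $\Lambda$ term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in anti-de Sitter space of any dimension $D\ge4$ the finite
one-loop discontinuity of massive spin 2 becomes a pole $G/M^2$ at two loops,
whatever the mass potential. The residue contains two-graviton binding
energies, which we compute, and which cannot all be cancelled by counterterms
or by local derivative interactions in the mass term.
\end{abstract}

\maketitle

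%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%% Introduction

Does a graviton of mass $M$ turn into the graviton of general relativity as
$M\to0$? In flat space it fails to do so already at tree level
\cite{vdv,zak}. A cosmological constant makes the tree-level exchange
amplitude continuous \cite{Hig,Kogan,Porrati}, but Dilkes, Duff, Liu and Sati
\cite{DDLS} found that the one-loop vacuum amplitude still jumps. Their
analysis has since been carried over to the partially massless point and to
spin $\frac32$ \cite{DLS}, and the heat-kernel coefficients are now known in
general dimension and to higher order \cite{heat}.

The one-loop jump is finite, being the determinant of a free massive vector.
It disappears if that vector is counted as part of the massless theory, as it
is when the mass arises spontaneously \cite{Higgs,KKR,GMR}. One might
therefore hope that a well chosen mass term has a limit at every order. Power
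counting suggests otherwise, because the self-couplings of the vector carry
inverse powers of $M$ \cite{AGS}. These couplings were derived for ghost-free
massive gravity \cite{dRGT} in Ref.~\cite{dRHJ}, and their nonlinear symmetry
was found in Ref.~\cite{BHJJ}. A singular vertex, however, may be removable by
a field redefinition or cancelled by another vertex. In flat space, settling
the analogous question took an on-shell analysis of all local interactions
\cite{BH}. Recent curved-space sum rules \cite{SY} concern a different limit,
high energy at fixed $M$. To our knowledge it has remained open whether the
singularity at $M=0$ and fixed $\Lambda$ can be tuned away.

In this letter we prove that it cannot, and we calculate it for an infinite
tower of states. At two loops the massless limit of the vacuum amplitude does
not exist, so there is no finite jump for additional fields in the massless
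theory to make up.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%% The action and the result

The background $g_{\mu\nu}$ is anti-de Sitter space (AdS) of unit radius and
dimension $D=d+1\ge4$, with the standard reflecting boundary conditions. We
abbreviate $p=d+2$ and write $[\,\cdot\,]$ for a matrix trace. To the
Euclidean Einstein action with cosmological constant for $\hat g=g+\kappa h$,
$\kappa^2=32\pi G$, we add
\begin{equation}
\label{SM}
S_M=\frac{M^2}{4\pi G}\int d^Dx\sqrt{\bar g}\,
\bigl([y^2]-[y]^2+U_3+U_4+\cdots\bigr),
\end{equation}
where $\bar g=\half(\hat g+g)$ and $y=\tfrac14\bar g^{-1}(\hat g-g)$. The
quadratic part is the Pauli-Fierz term of Ref.~\cite{DDLS}. Each $U_m$ is an
arbitrary finite sum of metric contractions of $m$ factors of $y$ and their
$\bar g$-covariant derivatives, with coefficients that have finite limits as
$M\to0$. Matter coupled covariantly to $\hat g$ may also be present. We call
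(\ref{SM}) a potential if it has no derivatives, and then write
\begin{equation}
\label{zeta}
U_3=c_1[y^3]+c_2[y][y^2]+c_3[y]^3,\qquad
\zeta=\bigl(c_2+\tfrac34c_1\bigr)\bigl(c_2-\tfrac94c_1\bigr).
\end{equation}

We shall construct two-graviton states, labelled by $k=0,1,2,\dots$, which are
three-forms under $O(d)$ (pseudoscalars if $D=4$). As $M\to0$ their free
energies tend to $q_k-1$, where $q_k=2p+2k$. Our result is that their binding
energies at order $G$ obey
\begin{equation}
\label{main}
\lim_{M\to0}M^2\,\delta E_k=4\pi G\,\cN_k\,R(q_k),
\qquad R(p)=0,\qquad R'(p)=-\frac p2 ,
\end{equation}
for all sufficiently large $k$. Here $\cN_k>0$ is independent of the mass
term, and $R$ is a rational function. The slope at $q=p$ is the same for every
action (\ref{SM}), so $R$ is never identically zero, and all but finitely many
of the $\delta E_k$ have a pole. For a potential, (\ref{main}) holds for all
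$k\ge0$, with
\begin{equation}
\label{Rpot}
R(q)=-\frac X2+\zeta\,\frac{X^2\,\bigl((p+1)X-4p\bigr)}{32\,d\,p\,(X-p-1)},
\qquad X=q(q-p).
\end{equation}
We first derive these formulas and then pass to the vacuum amplitude.

%% Step 1

We restore general covariance with a St\"uckelberg vector $a^\mu$. Let
$\varphi_\pm(x)=\exp_x(\pm a)$, using the exponential map of $g$, and pull
$\hat g$ back by $\varphi_+\circ\varphi_-^{-1}$. This changes only the mass
term, which becomes $S_M[\varphi_+^*\hat g,\varphi_-^*g]$. We impose de Donder
gauge on $h$ and set $a=\sqrt{4\pi G}\,A/M$. A term of $S_M$ with $m$ factors
of $A$ then carries $M^{2-m}$. The term quadratic in $A$ and free of $h$ is a
canonical Proca action of mass squared $2d$. We treat all other terms of $S_M$
as vertices, so that the propagators are independent of $M$.

In a connected vacuum diagram, suppose that these vertices and the $A$ lines
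form a subgraph with $C$ components and $L'$ loops. Summing $2-m$ over its
vertices gives the power $M^{2(C-L')}$. Hence the two-loop amplitude has at
worst a pole $G/M^2$, which comes from the diagrams made of $A$ lines alone.
The same counting applies to the tree diagrams with four external legs, which
give the binding energies. To find the residue we may therefore put
$\hat g=g$, as in the decoupling limit of Ref.~\cite{dRHJ}.

Write $N_{\mu\nu}=\nabla_\nu a_\mu=b_{\mu\nu}+w_{\mu\nu}$, with $b$ symmetric
and $w$ antisymmetric, and let $\rho_{\mu\nu}=a_\mu a_\nu-a^2g_{\mu\nu}$. In a
parallel frame the Jacobi equation gives
$d\varphi_\pm=\cos\sqrt\rho\pm(\sin\sqrt\rho/\sqrt\rho)N$. With
$E=N^TN-\rho$, it follows that
\begin{equation}
\bar g=g+E+O(a^4),\qquad
y=b-Eb-\tfrac13(\rho N+N^T\rho)+O(a^5).
\end{equation}
The quadratic Lagrangian is $[b^2]-[b]^2$, the cubic one is $U_3(b)$, and the
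quartic one is $V_0+U_4(b)$, where, up to terms proportional to $[b]$,
\begin{equation}
\label{V0}
V_0=\half[E][b^2]-2[Eb^2]-\tfrac43[b\rho N].
\end{equation}

The quadratic action equals $-\int a\cdot P(a)$, with the self-adjoint
operator
\begin{equation}
\label{P}
P(v)=\half\bigl(\Box v-\nabla\,\nabla\!\cdot v-d\,v\bigr),\qquad
P(\nabla\chi)=-d\,\nabla\chi,\qquad
\nabla\!\cdot P(v)=-d\,\nabla\!\cdot v .
\end{equation}
On shell we thus have $[b]=0$, $\nabla\!\cdot b=0$, $\Box a=d\,a$,
$\Box b=-2b$ and $\Box w=2w$. The Ricci identity gives
\begin{equation}
\label{Ricci}
\nabla_\lambda w_{\mu\nu}=\nabla_\nu b_{\mu\lambda}-\nabla_\mu b_{\nu\lambda}
-g_{\mu\lambda}a_\nu+g_{\nu\lambda}a_\mu .
\end{equation}
Define the scalars $\sigma=[b^2]$, $\tau=[w^2]+2a^2$ and
$\theta=\sigma+\tau=[N^2]+2a^2$. On shell $\nabla\!\cdot(ba)=\sigma$, and
(\ref{Ricci}) and (\ref{P}) yield in turn
\begin{equation}
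\label{key}
\nabla_\nu\tau=4(ba)_\nu-4w^{\mu\lambda}\nabla_\lambda b_{\mu\nu},\qquad
P(ba)=\nabla\!\cdot b^2-\half\nabla\sigma-\tfrac14\nabla\tau .
\end{equation}

%% Step 2

We next remove the cubic vertex. Every cubic metric contraction of $a$ and its
derivatives vanishes modulo total derivatives and the free equation. To see
this, use induction on the number of derivatives. Commutators and $\Box$ lower
that number, and so does a contracted pair of derivatives on different fields,
because $2\nabla_1\!\cdot\!\nabla_2=\Box_3-\Box_1-\Box_2$ under the integral.
When every derivative is contracted with a vector index, integration by parts
leaves only $a^\mu a^\nu\nabla_\mu a_\nu=\half a\cdot\nabla a^2$ and $[N^3]$.
The latter equals $-\half a\cdot\nabla[N^2]$ up to a total derivative and
terms already dealt with. Both integrate to zero when $\nabla\!\cdot a=0$.

By (\ref{P}), then, $\int U_3=2\int Q\cdot P(a)$ for a local vector $Q$
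quadratic in $a$. On shell $2P(Q)$ is the Euler-Lagrange derivative of $U_3$.
The substitution $a\to a+Q$ cancels $U_3$ and leaves the on-shell quartic
vertex
\begin{equation}
V=V_0+U_4(b)+Q\cdot P(Q).
\end{equation}
Since $P$ is self-adjoint, $\int V$ depends on $Q$ only through $P(Q)$.

Call an expression \emph{soft} if every field in it enters through $b$ or a
derivative of $b$. It then vanishes when any one field is a Killing vector.
Both $U_4$ and $P(Q)$ are soft. We claim that
\begin{equation}
\label{Q}
Q=\lambda Q_*+Q_{\rm soft},\qquad
Q_*=-ba+\frac{\nabla\theta}{4d},\qquad
P(Q_*)=-\nabla\!\cdot b^2+\tfrac14\nabla\sigma
\end{equation}
for some constant $\lambda$, the last equation being a consequence of
(\ref{key}).

Indeed, (\ref{Ricci}) expresses $Q$ in terms of $a$, $w$ and the
$\nabla^mb$. The only possible term without $b$ is $wa$. It must be absent,
since on a Killing vector $wa=-\half\nabla a^2$, which $P$ does not
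annihilate. In terms linear in $b$, the traces of $\nabla^mb$ reduce on shell
to fewer derivatives of $b$. This leaves $ba$ and
$w^{\mu\lambda}\nabla_\lambda b_{\mu\nu}$, or equivalently $ba$ and
$\nabla\tau$. By (\ref{key}), $\nabla\tau$ is not soft, so it must cancel in
$P(Q)$. This fixes the relative coefficient and proves (\ref{Q}).

Up to total derivatives, every action (\ref{SM}) therefore gives
\begin{equation}
\label{V}
V=V_0+\lambda^2V_*+V_{\rm soft},\qquad
V_*=(ba)\cdot(\nabla\!\cdot b^2)-\tfrac14\tau\sigma
+\frac{\theta\Box\theta}{16d},
\end{equation}
where $V_*$ is $Q_*\cdot P(Q_*)$ integrated by parts, and
$V_{\rm soft}=U_4+Q_{\rm soft}\cdot P(2\lambda Q_*+Q_{\rm soft})$ is soft. For
a potential, $2P(Q)=-3c_1\nabla\!\cdot b^2-c_2\nabla\sigma$. Hence
$\lambda=\frac32c_1$ and $Q_{\rm soft}=\eta\nabla\sigma/2d$ with
$\eta=c_2+\frac34c_1$, and
\begin{equation}
\label{Vsoft}
V_{\rm soft}=U_4-\lambda\eta\,\sigma^2
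+\frac{\lambda\eta\,\sigma\Box\theta+\eta^2\sigma\Box\sigma}{4d}.
\end{equation}

%% Step 3

We obtain the binding energies from first-order Hamiltonian perturbation
theory in global AdS \cite{FKPS}, with metric
$-(1+r^2)dt^2+dr^2/(1+r^2)+r^2d\Omega_{d-1}^2$:
\begin{equation}
\label{dE}
\delta E=\frac{4\pi G}{M^2}\int d^dr\,
\langle\psi|\!:\!V(A)\!:\!|\psi\rangle .
\end{equation}
The vector has lowest energy $d+1$, and its modes fall off as $r^{-d-1}$, so
no boundary terms arise. The part of the perturbation that conserves the free
energy commutes with the isometries. It also conserves particle number,
because the one-particle multiplet does not occur among three-particle states.

The complex coordinates $z=e^{-it}/\sqrt{1+r^2}$, $x^i=z\,r^i$ bring the
metric to the form $(dz^2+dx^2)/z^2$. Energy is the weight under dilatations
of $(z,x)$, and translations of $x$ lower it. The wavefunction
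$\langle0|AA|\psi\rangle$ of a two-particle primary thus depends on $x_1,x_2$
only through $x=x_1-x_2$. If it transforms as a constant three-form $T$ under
$O(d)$, its only possible components are
\begin{equation}
\label{psi}
\psi^{ij}=T_{ijl}\,x^l\,f(z_1,z_2,x^2).
\end{equation}
Here $f$ is symmetric in $z_1,z_2$ and, for energy $q-1$, homogeneous of
degree $q$.

This wavefunction is divergence free, and the Proca equation on either leg is
$(\cD+\partial_x^2)\psi=0$, with $\cD=\partial_z^2-(p-1)z^{-1}\partial_z$. For
$f=\sum_m x^{2m}f_m$ the two equations become
\begin{equation}
\label{rec1}
f_{m+1}=-\frac{\cD_1f_m}{2(m+1)(2m+p)},\qquad \cD_1f_0=\cD_2f_0 .
\end{equation}
Normalizable solutions are $(z_1z_2)^p$ times polynomials in $z_1^2$, $z_2^2$
and $x^2$. Since $\cD z^{p+2j}=2j(p+2j)z^{p+2j-2}$, there is exactly one for
each $q=q_k$, namely
\begin{equation}
\label{fk}
f_0\propto\sum_{j+l=k}
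\frac{z_1^{p+2j}\,z_2^{p+2l}}{j!\,l!\,(\frac p2+1)_j\,(\frac p2+1)_l}.
\end{equation}
Being unique, it is an eigenstate of the perturbation. It does not vanish at
$z_1=z_2$.

The matrix element (\ref{dE}) needs only a finite part of the Taylor series of
$f$ about coincident points, and this can be continued in $q$. Put
$z_{1,2}=z\pm\epsilon$ and $f_0=\sum_je_jz^{q-2j}\epsilon^{2j}$, with $e_0=1$.
Then (\ref{rec1}) gives
\begin{equation}
\label{rec2}
(2j+2)(q-p-1-2j)\,e_{j+1}=(q-2j)(2j+1-p)\,e_j .
\end{equation}
Each $e_j$ is a rational function of $q$, and reproduces (\ref{fk}) at $q=q_k$
whenever $2j\le p+2k$. It is also regular at $q=p$, where the solution is
\begin{equation}
\label{softpoint}
f=\half\,(z_1^p+z_2^p).
\end{equation}
The factor $T_{ijl}x^l$ is a Killing vector in each of its two arguments. In
each term of (\ref{softpoint}), therefore, one particle has been replaced by a
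Killing vector.

%% Step 4

For $O$ and $O'$ linear in $a$, let $\pair{O\,O'}$ be the result of applying
them to the two legs of (\ref{psi}) and bringing the points together. By
Wick's theorem, a quartic vertex contributes $\pair{O\,O'}$ contracted with
the complex conjugate of $\pair{O''O'''}$, summed over the six choices of the
pair that annihilates the state. Define
\begin{equation}
n_\mu=-\nabla_\mu\ln z,\qquad
\Omega_{\mu\nu\rho}=\pair{N_{\mu\nu}\,a_\rho}=-z^{q-4}T_{\mu\nu\rho},
\end{equation}
so that $n^2=1$, $\nabla n=g-nn$ and $n\cdot\Omega=0$. Every $\pair{O\,O'}$ is
built from $n$, $g$ and one $\Omega$, with coefficients that are polynomial in
$q$ and linear in the $e_j$. In particular, scalar bilinears vanish.

Because $\Omega$ is antisymmetric, any full contraction is a polynomial in
\begin{equation}
c=n\cdot\bar n=1-\frac2{1+r^2}
\end{equation}
times either $I_0=\Omega\cdot\bar\Omega$ or
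$I_1=(\bar n\cdot\Omega)\cdot(n\cdot\bar\Omega)$. The frame
$u_i=\nabla x_i/z$ obeys
$u_i\cdot\bar u_j=\delta_{ij}-(1+c)\hat r_i\hat r_j$ and
$u_i\cdot\bar n=\sqrt{1-c^2}\,\hat r_i$. After averaging over angles,
\begin{equation}
(I_0,\,I_1)=\frac{|T|^2}{d}\,(1+r^2)^{1-q}\,\bigl(d-3-3c,\;1-c^2\bigr).
\end{equation}
The normalized moments $m_j$ of $c$ in the measure $(1+r^2)^{1-q}d^dr$ are
Beta integrals, convergent for $q\ge p$, and satisfy
$(q-1+j)m_{j+1}=(p-q-1)m_j+j\,m_{j-1}$. In particular
\begin{equation}
\label{I0}
\int d^dr\,I_0=|T|^2\pi^{d/2}\,\frac{(q-4)\,\Gamma(q-\frac p2)}{\Gamma(q)},
\end{equation}
which is positive for $q\ge p\ge5$.

We use an arrow to mean ``integrate over $d^dr$ and divide by (\ref{I0})'',
and define $R$ by $V\to R(q)$, with $V$ in the form (\ref{V}). This is a
rational function. Equation (\ref{dE}) now gives the first relation in
(\ref{main}), with $\cN_k=\int d^dr\,I_0$ evaluated in the normalized state.
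It holds as soon as $p+2k$ is at least the number of derivatives that act on
$f$.

By (\ref{softpoint}), the coefficients in any $\pair{\nabla^mb\,\nabla^{m'}b}$
vanish at $q=p$. A soft vertex contains two such factors, and the moments are
regular there. Thus, however many derivatives it has,
\begin{equation}
\label{double}
V_{\rm soft}\to O\bigl((q-p)^2\bigr).
\end{equation}

%% Step 5

Only the two fixed vertices $V_0$ and $V_*$ can therefore affect the slope.
To evaluate them we need three consequences of the moment recursion:
\begin{align}
\label{moments}
cI_0+I_1&\to\frac{p-q}{q},\qquad\quad
c^2I_0+2cI_1\to K=\frac{(q-p)^2+q}{q(q+1)},\nonumber\\
cI_1&\to K'=\frac{(p-q-1)(2q-p)}{(q-4)\,q\,(q+1)} .
\end{align}
We also need the derivatives of $f$ at coincident points. With a factor $z^q$
removed, these are
\begin{equation}
\nabla_1f=\nabla_2f=-\tfrac q2\,n,\qquad
\nabla_1\nabla_2f=F,\qquad
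\nabla_1\nabla_1f=\tfrac{q(q+1)}2\,nn-\tfrac q2\,g-F,
\end{equation}
where (\ref{rec1}) and (\ref{rec2}) give
\begin{equation}
\label{F}
F=\alpha_1\,nn+\alpha_2\,(g-nn),\qquad
\alpha_1=\frac{X(q-2)}{4(q-p-1)},\qquad
\alpha_1+p\,\alpha_2=\frac X2 .
\end{equation}

On each leg write $a=f\xi$, where $\xi$ is the Killing factor, and let
$\omega_{\mu\nu}=\nabla_\nu\xi_\mu$. Then
\begin{align}
\label{Leibniz}
N_{\mu\nu}&=f\omega_{\mu\nu}+\xi_\mu\nabla_\nu f,\qquad
b_{\mu\nu}=\xi_{(\mu}\nabla_{\nu)}f,\nonumber\\
\nabla_\lambda N_{\mu\nu}&=\omega_{\mu\nu}\nabla_\lambda f
+\omega_{\mu\lambda}\nabla_\nu f+\xi_\mu\nabla_\nu\nabla_\lambda f
+f(g_{\nu\lambda}\xi_\mu-g_{\mu\lambda}\xi_\nu).
\end{align}
With $z^q$ restored, the Killing factors pair according to
$\pair{\xi\,\xi}=0$, $\pair{\omega_{\mu\nu}\,\xi_\rho}=\Omega_{\mu\nu\rho}$
and
\begin{equation}
\label{ww}
\pair{\omega_{\mu\nu}\,\omega_{\rho\sigma}}
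=\Omega_{\mu\nu\rho}n_\sigma-\Omega_{\mu\nu\sigma}n_\rho
+\Omega_{\rho\sigma\mu}n_\nu-\Omega_{\rho\sigma\nu}n_\mu .
\end{equation}
It follows that
\begin{equation}
\label{pairs}
\pair{a\,a}=\pair{a\,b}=\pair{b\,b}=0,\qquad
\pair{w_{\mu\nu}\,b_{\rho\sigma}}
=-\tfrac q2\,\Omega_{\mu\nu(\rho}n_{\sigma)} .
\end{equation}
These zeros eliminate all of (\ref{V0}) except $2[w^2b^2]-\half[w^2][b^2]$.
The Wick contractions of $[w^2b^2]$ and $[w^2][b^2]$ are
$\frac18q^2(cI_0+I_1)$ and $-\half q^2(cI_0+I_1)$ respectively. Hence
\begin{equation}
\label{R0}
[w^2b^2]\to-\frac X8,\qquad [w^2][b^2]\to\frac X2,\qquad V_0\to-\frac X2 .
\end{equation}
This already has the zero and the slope stated in (\ref{main}).

%% Step 6

The exchange term $\lambda^2V_*$ is not soft and might cancel this slope. We
now show that it contributes nothing. Its first term vanishes by
(\ref{pairs}), and $-\frac14\tau\sigma\to-X/8$ by (\ref{R0}). For the last
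term we use the on-shell relation
$\Box\theta=2\nabla_\lambda N_{\mu\nu}\nabla^\lambda N^{\nu\mu}+4d\,a^2$.
From (\ref{Leibniz}),
$\pair{\nabla_\lambda N_{\mu\nu}\,a_\rho}
=-\frac q2(\Omega_{\mu\nu\rho}n_\lambda+\Omega_{\mu\lambda\rho}n_\nu)$, which
gives $a^2\,\nabla_\lambda N_{\mu\nu}\nabla^\lambda N^{\nu\mu}\to X$. Also
$a^2[N^2]\to-4$. Thus
\begin{equation}
\label{tbt}
\theta\Box\theta\to8J+4X-16d,\qquad\text{where}\quad
\Phi_{\mu\nu\lambda\rho\sigma}\bar\Phi^{\nu\mu\lambda\sigma\rho}\to J
\end{equation}
and $\Phi_{\mu\nu\lambda\rho\sigma}
=\pair{\nabla_\lambda N_{\mu\nu}\,N_{\rho\sigma}}$.

Number the indices $\mu,\nu,\lambda,\rho,\sigma$ from 1 to 5. For a symmetric
tensor $Y$, let $Y\{ij\}$ have $Y$ in positions $i,j$ and $\Omega$ in the
other three, taken in increasing order. Equations (\ref{Leibniz}) and
(\ref{ww}) give
\begin{align}
\Phi&=\bigl(F-\tfrac q2nn\bigr)\,v_1+\tfrac q2\,nn\,v_2-g\,v_3,\nonumber\\
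v_1&=\{25\}+\{35\}-\{23\},\qquad
v_3=\{13\}+\tfrac{q-2}2\{23\},\nonumber\\
v_2&=\{12\}+\{13\}+(q-2)\{23\}+\{24\}+\{34\}.
\end{align}
Two such tensors contract to $\cA=(Y\cdot\bar Y')I_0$ if their pairs coincide.
They contract to $\pm\cB$, with
$\cB=Y_{\mu\nu}\bar Y'^{\mu\rho}\Omega_{\rho\alpha\beta}
\bar\Omega^{\nu\alpha\beta}$, if the pairs share one position, and to zero
otherwise. For $(Y,Y')=(nn,nn)$, $(nn,g)$ and $(g,g)$, the values of
$(\cA,\cB)$ are $(c^2I_0,cI_1)$, $(I_0,0)$ and $(DI_0,I_0)$ respectively.
Including the interchanges $1\leftrightarrow2$ and $4\leftrightarrow5$ of
(\ref{tbt}), the contractions are
\begin{equation}
\label{table}
\begin{array}{c|rrrrrrr}
 &\{12\}&\{13\}&\{23\}&\{24\}&\{34\}&\{25\}&\{35\}\\ \hline
\{12\}&-\cA&-\cB&-\cB&\cB&0&-\cB&0\\
\{13\}&-\cB&-\cB&-\cA&-\cB&-\cB&\cB&\cB\\
\{23\}&-\cB&-\cA&-\cB&0&\cB&0&-\cB\\
\{24\}&\cB&-\cB&0&0&0&\cB&-\cB\\
\{34\}&0&-\cB&\cB&0&-\cB&-\cB&-\cA\\
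\{25\}&-\cB&\cB&0&\cB&-\cB&0&0\\
\{35\}&0&\cB&-\cB&-\cB&-\cA&0&-\cB
\end{array}
\end{equation}
In this bilinear form,
\begin{align}
(v_1,v_1)&=(v_1,v_2)=0,\qquad (v_1,v_3)=\cA+2\cB,\nonumber\\
(v_2,v_2)&=-(2q-3)(\cA+2\cB)-(q-4)^2\cB,\nonumber\\
(v_2,v_3)&=-\tfrac32(q-2)\cA-\bigl(4+\half(q-2)^2\bigr)\cB,\nonumber\\
(v_3,v_3)&=-(q-2)\cA-\bigl(1+\tfrac14(q-2)^2\bigr)\cB .
\end{align}
Thus $F$ enters only through $\alpha_1+p\alpha_2=X/2$. Moreover
(\ref{moments}) gives $(2q-3)K+(q-4)^2K'=5-p+p(p-4)/q$. Adding the
contributions of $(v_1,v_3)$, $(v_2,v_2)$, $(v_2,v_3)$ and $(v_3,v_3)$ in that
order, we find
\begin{align}
J={}&(q-X)-\tfrac q4\bigl((5-p)q+p(p-4)\bigr)+\tfrac32q(q-2)\nonumber\\
&-\bigl((q-2)(p-1)+1+\tfrac14(q-2)^2\bigr)
\;=\;\bigl(\tfrac p4-1\bigr)X+2d .
\end{align}
Therefore $\theta\Box\theta\to2dX$, and $V_*\to-X/8+X/8=0$. Together with
(\ref{double}) and (\ref{R0}), this proves (\ref{main}).

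For a potential we can evaluate (\ref{Vsoft}) as well. The terms $U_4$ and
$\sigma^2$ drop out by (\ref{pairs}). The rest involve only
$\pair{\nabla_\lambda N_{\mu\nu}\,b_{\rho\sigma}}=\half Fv_4$, where
$v_4=\{24\}+\{34\}+\{25\}+\{35\}$. The contraction of $v_4$ with itself is
$4(\cA+2\cB)$ without the interchanges, and $-2(\cA+2\cB)$ with them. Hence
$\sigma\Box\sigma\to2\cF$ and $\sigma\Box\theta\to-4\cF$, with
\begin{equation}
\cF=(\alpha_1-\alpha_2)^2K+2(\alpha_1-\alpha_2)\alpha_2+(p+1)\alpha_2^2
=\frac{X^2\bigl((p+1)X-4p\bigr)}{16\,p\,(X-p-1)} .
\end{equation}
So $V_{\rm soft}\to\eta(\eta-2\lambda)\cF/2d$. Since
$\eta(\eta-2\lambda)=\zeta$, this is (\ref{Rpot}). At most two derivatives of
$f$ were used, so it holds for every $k\ge0$. The ratio $\cF/X$ is strictly
increasing for $X\ge2p^2$, as it is a positive multiple of the product of the
positive increasing functions $X^2/(X-p-1)$ and $p+1-4p/X$. Consequently no
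potential can remove the pole from more than one level of the tower.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%% The vacuum amplitude

We now return to the quantity studied in Ref.~\cite{DDLS}. As the Einstein
background we take thermal AdS with a twist $O\in O(d)$, for which
$e^{-\Gamma}=\Tr(O\,e^{-\beta H})$. Its two-loop term encodes the first-order
energy shifts \cite{KMS}. By our power counting, the pole is
\begin{equation}
\label{Gamma2}
\Gamma^{(2)}\Big|_{G/M^2}
=\beta\,\frac{\Tr\bigl(O\,\delta H\,e^{-\beta H_0}\bigr)}
{\Tr\bigl(O\,e^{-\beta H_0}\bigr)},
\end{equation}
where the traces run over the Fock space of the vector and $\delta H$ is the
energy shift of order $G/M^2$.

Suppose that, for some potential, (\ref{Gamma2}) vanished for all large
$\beta$ and all $O$. The lowest powers of $e^{-\beta}$ would then force the
vacuum and one-particle shifts to vanish. Three-particle states begin at
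energy $3d+3$, above the levels $k=0,1$ at $2d+3$ and $2d+5$. Characters of
distinct multiplets are linearly independent, and each of our multiplets
occurs once among the two-particle states. We would therefore have
$R(q_0)=R(q_1)=0$, which has just been excluded. Hence $\Gamma^{(2)}$ has a
pole for every potential.

With derivative interactions, the same argument applied to (\ref{main}) shows
that the two-particle part of the numerator of (\ref{Gamma2}) always has a
pole. Neither conclusion depends on the renormalization scheme. At this order
counterterms enter only through the vacuum energy and the quadratic action,
and cannot change a binding energy.

To obtain numbers in four dimensions we need $\cN_0$ and $\cN_1$. Label a mode
by its boundary polynomial, $A^i\sim z^pW_i(x)$. Up to scale, the norm is
fixed by the fact that the adjoint of $\partial_l$ is the raising operator
\begin{equation}
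W_i\mapsto\bigl(2(d+1)x_l+2x_l\,x\cdot\partial-x^2\partial_l\bigr)W_i
+2\delta_{il}\,x\cdot W-2x_iW_l .
\end{equation}
For $d=3$ the mode $z^5(x^1\partial_2-x^2\partial_1)$ has no time component,
and its squared norm is $10\int d^3r\,(r_1^2+r_2^2)(1+r^2)^{-6}=5\pi^2/32$. A
constant unit $W$ then has three times this squared norm, $15\pi^2/32$.

Take $T_{ijl}=\varepsilon_{ijl}$, with $f=(z_1z_2)^5$ for $k=0$ and
$f=(z_1z_2)^5\bigl(x^2-\frac57(z_1^2+z_2^2)\bigr)$ for $k=1$. In units of
$(15\pi^2/32)^2$, the squared norms of these wavefunctions are $2$ and
$2(\frac17+\frac{17}{42}+\frac1{10})=\frac{136}{105}$. In the three terms of
the latter, one particle is at level zero, at antisymmetric level one and at
symmetric level one respectively. A normalized state has a wavefunction of
squared norm $2$, so (\ref{I0}) gives $\cN_0=143/(300\pi^2)$ and
$\cN_1=65/(56\pi^2)$. The pole terms are thus
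\begin{equation}
\delta E_0=\frac{G}{\pi M^2}\Bigl(\frac{2275}{36}\,\zeta-\frac{143}{3}\Bigr),
\qquad
\delta E_1=\frac{G}{\pi M^2}\Bigl(\frac{847}{2}\,\zeta-195\Bigr).
\end{equation}
For the ghost-free potential in the conventions of Ref.~\cite{dRHJ}, expanding
$1-\sqrt{\hat g^{-1}g}=2y-2y^2+\cdots$ gives $c_1=-2(1+2\alpha_3)$ and
$c_2=3(1+2\alpha_3)$, so that $\zeta=\frac{45}4(1+2\alpha_3)^2$. For any
potential whatever, eliminating $\zeta$ yields the sum rule
\begin{equation}
\label{sumrule}
325\,\delta E_1-2178\,\delta E_0=\frac{40443\,G}{\pi M^2}.
\end{equation}
With the AdS radius $L=\sqrt{-3/\Lambda}$ restored, it implies
\begin{equation}
\label{bound}
L\,\max\bigl(|\delta E_0|,|\delta E_1|\bigr)>0.57\,\frac{G\Lambda^2}{M^2}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%% Conclusion

The mechanism resembles that behind the pion scattering lengths
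\cite{Weinberg}. The extra polarizations are Goldstone fields for the relative
isometries of the two metrics \cite{BHJJ}, and Killing vectors play the part
of pions at zero momentum. Every adjustable interaction vanishes to second
order at the soft point $q=p$. The vertex $V_0$, which general covariance ties
to the Pauli-Fierz term, vanishes only to first order. One loop detects that
the extra polarizations exist, and two loops detect that they cannot be free.

Two limitations should be kept in mind. First, the pole is a statement about
the coefficients of the loop expansion. Equation (\ref{bound}) shows that this
expansion fails, even for low-lying states, once $M^2\lesssim G\Lambda^2$. It
does not determine what an exact theory would do there. Second, we have
assumed $\Lambda<0$, since a light graviton in de Sitter space is not unitary
\cite{Hig}, and an explicit mass term of the form (\ref{SM}). Theories in which
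the St\"uckelberg vector is composite or has singular couplings to further
fields, such as those of Refs.~\cite{Higgs,KKR,GMR}, lie outside this class.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
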